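\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{question}[thm]{Question}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sY}{\mathsf{Y}}

\begin{document}

\begin{frontmatter}

\title{Misplaced thresholds in\\ an Erd\H{o}s - Gy\'arf\'as problem on hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon, Fox, Lee, and Sudakov conjectured that the Erd\H{o}s - Gy\'arf\'as
function of $k$-uniform hypergraphs changes its order of growth at $k-1$
specific thresholds. We disprove this conjecture for every $k\ge 4$: apart from
the first and the last, each of these thresholds is too high by at least a
constant factor when the cliques are large.
\end{abstract}

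\begin{keyword}
Ramsey theory \sep hypergraph \sep Erd\H{o}s - Gy\'arf\'as function \sep
extremal combinatorial problem
\end{keyword}

\end{frontmatter}

\section{Few colours in hypergraphs}

Ramsey's theorem guarantees that, once the $k$-point subsets of a large enough
set have been coloured by $r$ colours, some $p$ points span only one colour.
Erd\H{o}s and Shelah \cite{E75} proposed asking for less, namely, for $p$ points
that span fewer than $q$ colours. Accordingly, $f_k(n,p,q)$ denotes the smallest
number of colours on the $k$-point subsets of an $n$-point set such that every
$p$ points span at least $q$ colours.

Erd\H{o}s and Gy\'arf\'as \cite{EG} observed that $f_2(n,p,p)$ grows at least as
fast as a power of $n$. Conlon, Fox, Lee, and Sudakov \cite{CFLS1}, extending a
construction of Mubayi \cite{M98}, proved that $f_2(n,p,p-1)$ does not. For
hypergraphs they proved \cite{CFLS2} that, whenever $1\le i<k<p$, there is a
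positive $\zeta$ such that
\begin{equation}\label{cfls}
f_k\left(n,p,\tbinom{p-i}{k-i}+1\right)\ge \bigl(\log_{(i-1)}n\bigr)^{\zeta}
\end{equation}
for all large $n$. (Logarithms are to base $2$; $\log_{(j)}$ is the $j$ times
iterated logarithm.) They conjectured that each of these values of $q$ is an
exact threshold.

\begin{question}\label{open}
True or false? Whenever $k\ge3$ and $1\le i<k<p$,
\[
f_k\left(n,p,\tbinom{p-i}{k-i}\right)=\bigl(\log_{(i-1)}n\bigr)^{o(1)}.
\]
\end{question}

This has been confirmed for $(k,p,i)=(3,4,1)$ in \cite{CFLS2}, for
$(k,p,i)=(3,5,2)$ by Mubayi \cite{M16}, for $p=k+1$, $i=1$ by Janzer and Janzer
\cite{JJ}, and for $p=k+2$, $i=k-1$ by Hu, Lin, Lu, and Wang \cite{HLLW}.
Nevertheless, the answer is ``false''. Theorem~\ref{main} shows that
\[
f_k\left(n,p,\tbinom{p-i}{k-i}\right)\ge\bigl(\log_{(i-1)}n\bigr)^{\zeta}
\quad\mbox{whenever $2\le i\le k-2$ and $p\ge 2k-i+2$.}
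\]
For instance, $f_4(n,8,15)$ is at least a power of $\log n$, whereas
(\ref{cfls}) gives only a power of $\log\log n$. Theorem~\ref{factor} shows
that, when $p$ is large, the same bound holds even after $\binom{p-i}{k-i}$ has
been decreased by a constant factor.

Here is the reason. The argument behind (\ref{cfls}) spends three colours on the
pairs inside a set of four points. We find four points whose pairs take only
two. The saving is multiplied by the number of essentially different ways of
extending a pair to a $k$-point set, and so it outweighs all that we lose on the
triples. The price is that the four points must be found in a graph with
exponentially many colours. Sections 2--4 provide the tool for this, and
Section~5 applies it.

Part of the tool resembles the device by which Chen and Chv\'atal \cite{CC} built
hypergraphs with few lines: the $m^\ell$ strings of length $\ell$ over an
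alphabet of size $m$ are governed by only $\ell m$ pairs (position, symbol), and
two strings interact only through the positions where they agree. In Section~4,
the first fact lets us condition on exponentially many events at a polynomial
cost, and the second lets us separate one of these events from a few others.

\section{Squares and tiles in graphs}

Let the pairs of points of a set $V$ be coloured by $r$ colours. By a
{\em square\/} we shall mean four distinct points $x,x',y,y'$ such that $xx'$ and
$yy'$ have the same colour and $xy,xy',x'y,x'y'$ have the same colour. Let
$\sq(r)$ be the smallest size of $V$ that forces a square. Mubayi's construction
\cite{M98} shows that $\log\sq(r)=\Omega(\log^2r)$. Fox and Sudakov \cite{FS},
improving on Kostochka and Mubayi \cite{KoM}, proved that $\log\sq(r)=O(r)$.
This is too weak for us: we need $\log\sq(r)\le(\log r)^{O(1)}$.

Throughout Sections 2--4, $r=2^c$ for a large integer $c$, and asymptotic
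notation refers to $c\to\infty$. We use Markov's inequality without comment to
pass from ``has mean $o(1)$'' to ``is $o(1)$ with probability $1-o(1)$''. Set
\[
\eps=1/c,\qquad K=2^{c^4},\qquad d=4c^5,\qquad \eta=(cd)^{-2},\qquad
\alpha=1/(1-\eta).
\]
Measures are nonnegative and live on finite sets. We write $\lambda(h)$ for
$\sum_xh(x)\lambda(x)$; distances between measures are $\ell_1$-distances.

A probability measure $\lambda$ on $V$ is a {\em $\gamma$-tile with constant
$K'$ and error $\delta$\/} if some symmetric measure
$\nu\le K'\lambda\times\lambda$, supported on ordered pairs of distinct points
of colour $\gamma$, has its marginal within $\delta$ of $\lambda$. Unless we say
otherwise, the constant is $O(K)$ and the error is $o(1)$.

For a nonnegative function $h$ on a product of two probability spaces, write
\[
\tau_{a,b}(h)=\Ex\prod_{i\le a,\;j\le b}h(x_i,y_j),\qquad
\|h\|_d=\tau_{d,d}(h)^{1/d^2},
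\]
with all $x_i,y_j$ independent. By Jensen's inequality, $\tau_{a,b}(h)^{1/ab}$
is nondecreasing in $a$ and in $b$. These are the grid norms of Kelley, Lovett,
and Meka \cite{KLM}. The next two lemmas adapt the positivity and sifting
arguments of \cite{KM,KLM}; for related counting lemmas, see \cite{FHHK}.

\begin{lem}\label{glue}
Let $\lambda$ be a $\gamma$-tile, let $(Y,\lambda')$ be a probability space, and
let $h\ge0$ on $V\times Y$ satisfy $\Ex h\ge1-o(1)$ and $\|h\|_d\le1+o(1)$.
Write $h_y=h(\cdot,y)$.

{\rm (i)} With probability $1-o(1)$ over $y$, we have $\lambda(h_y)=1+o(1)$ and
$h_y\lambda/\lambda(h_y)$ is a $\gamma$-tile.

{\rm (ii)} If $Y=V$, if $\lambda'$ is also a $\gamma$-tile, and if $h$ is
supported on pairs of distinct points of a single colour, then there is a square.
\end{lem}

\begin{pf}
Let $\nu$, with marginal $\nu_0$, witness that $\lambda$ is a tile. Scaling
$\nu$ by $\min(1,\lambda/\nu_0)$ at both ends removes mass $o(1)$, and so we may
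assume that $\nu_0\le\lambda$ and that $\nu$ has mass $1-o(1)$. Write
\[
\bar h(x)=\Ex_yh(x,y),\quad P(x,x')=\bar h(x)\bar h(x'),\quad
C(x,x')=\Ex_yh(x,y)h(x',y).
\]
Since $\lambda(\bar h)\ge1-o(1)$ and $\lambda(\bar h^2)\le1+o(1)$, we have
$\lambda((\bar h-1)^2)=o(1)$, and so $\nu(P)=1+o(1)$. The kernels $P$ and $C-P$
are positive semidefinite, and so every pointwise product $P^i(C-P)^j$ has a
nonnegative mean. With $e=d/2$, an even number, the binomial theorem gives
$\Ex(2P-C)^e\le\Ex C^e=\tau_{2,e}(h)$. H\"older's inequality now gives
$\nu(2P-C)\le O(K)^{1/e}\tau_{2,e}(h)^{1/e}\le1+o(1)$. Hence
\begin{equation}\label{pos}
\nu(C)\ge1-o(1).
\end{equation}
Note that (\ref{pos}) used only the bound $\|h\|_{d/2}\le1+o(1)$.

To prove (i), observe that $\lambda(h_y)$ has mean at least $1-o(1)$ and second
moment at most $1+o(1)$. The measure $h_y(x)h_y(x')\nu(x,x')$ is at most
$O(K)\,h_y\lambda\times h_y\lambda$; its marginal is $F(\cdot,y)h_y\lambda$,
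where $F(x,y)=\sum_{x'}\nu(x,x')h(x',y)/\lambda(x)$. By (\ref{pos}),
$\Ex hF\ge1-o(1)$. The measure $\nu(x,x')\nu(x,x'')/\lambda(x)$ has mass at most
$1$ and is at most $O(K^2)\lambda^3$, and so H\"older's inequality gives
$\Ex hF^2\le O(K^2)^{1/d}\tau_{3,d}(h)^{1/d}\le1+o(1)$. It follows that
$\Ex h(F-1)^2=o(1)$, and so $\Ex h|F-1|=o(1)$.

To prove (ii), normalize $\nu$ and consider
$\tilde h(y,(x,x'))=h(x,y)h(x',y)$ on $\lambda'\times\nu$. Its mean is at least
$1-o(1)$ by (\ref{pos}), and $\tau_{e,e}(\tilde h)\le O(K)^e\tau_{d,e}(h)$, so
that $\|\tilde h\|_{d/2}\le1+o(1)$. Applying (\ref{pos}) to $\tilde h$ and the
tile $\lambda'$, we find pairs $xx'$ and $yy'$ of colour $\gamma$ such that $h$
is positive on all four pairs between them. \hskip1em $\Box$
\end{pf}

\begin{lem}\label{sift}
If $0\le h\le4r$ and
$\Ex\,a(x)h(x,y)b(y)\le(1+o(1))(\Ex a^\alpha)^{1/\alpha}(\Ex b^\alpha)^{1/\alpha}$
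for all $a,b\ge0$, then $\|h\|_d\le1+o(1)$.
\end{lem}

\begin{pf}
For a subgraph $F$ of $K_{d,d}$, let $\tau(F)$ be the mean of the product of $h$
over the edges of $F$. Add an edge to $F$, fix all variables except its two ends,
and apply the assumption together with
$(\Ex a^\alpha)^{1/\alpha}\le(\max a)^\eta(\Ex a)^{1-\eta}$. By Jensen's
inequality, the new value of $\tau$ is at most $B\,\tau(F)^{1-\eta}$, where
$B=(1+o(1))(4r)^{\eta d^2}=1+o(1)$. We may take $B\ge1$, and so induction gives
$\tau(K_{d,d})\le B^{d^2}$. \hskip1em $\Box$
\end{pf}

\section{Labels on vertices}

We are going to give every vertex a random label that names the colour of a tile
containing it. The point is that the label remains valid, for the most part,
when the underlying measure is changed.

Let $O$ be a finite set. Call a measure on $V\times O$ {\em $\gamma$-tiled\/} if
it is a finite sum of {\em pieces\/} such that each piece projects onto a
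multiple of a $\gamma$-tile with constant $K$ and error $2\eps$, and such that
each element of $O$ is charged by at most $K$ pieces. The
{\em $\gamma$-defect\/} of a measure is its distance from the set of
$\gamma$-tiled measures. It is homogeneous, $1$-Lipschitz, and at most the mass.

A {\em channel\/} assigns to a vertex $X$ a random output $\Theta$ from a finite
set; each output carries a colour $\Gamma$, its {\em label\/}. For a measure
$\rho$ on $V$, draw $X$ from $\rho$ and let $\Delta(\rho)$ be the sum, over all
$\gamma$, of the $\gamma$-defect of the law of $(X,\Theta)$ restricted to the
event $\Gamma=\gamma$.

\begin{lem}\label{hide}
Let $M\ge2c$ and $w=2^{(M+1)(c^3+3)}$. For every probability measure $\mu_0$ on
$V$ with atoms at most $1/w$, there is a channel such that

{\rm (i)} if $X$ has law $\mu_0$, then its law given any output is at most
$w\mu_0$;

{\rm (ii)} $\Delta(\rho)=O(\eps)$ for every probability measure
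$\rho\le2^M\mu_0$.
\end{lem}

\begin{pf}
First let $\rho$ be any probability measure with atoms at most $1/2$. Some colour
has $\rho\times\rho$-measure at least $1/2r$; let $\nu$ be $\rho\times\rho$
conditioned on this colour and let $\nu_0$ be its marginal. Then
$\lambda=(1-\eps)\nu_0+\eps\rho$ is a tile with constant $2rc^2$ and error
$2\eps$, and $\lambda\le2r\rho$. By repeated subtraction, every probability
measure with atoms at most $\eps/2$ is a sum of at most $\lceil 2r\ln c\rceil$
multiples of such tiles and a remainder of mass at most $\eps$. Fix one such
decomposition of each of these measures; regard every other measure as all
remainder.

Let $\mathcal M$ be a finite $\eps$-net, containing $\mu_0$, in the set of
measures in (ii). Mixing channels with disjoint sets of outputs preserves (i) and
yields at most the average of the functions $\Delta$. By the minimax theorem, it
therefore suffices to find, for each distribution $\psi$ on $\mathcal M$, a
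channel with (i) such that the $\psi$-average of $\Delta$ is $O(\eps)$. At the
cost of a factor $2$, we may assume that $\psi(\mu_0)\ge1/2$.

Write $b=c^3$. Draw $P_0$ from $\psi$ and $X$ from $P_0$. Then draw
$P_1,\ldots,P_b$ independently from the law of $P_0$ given $X$; this law is at
most $2^{M+1}\psi$. Choose a uniformly random subset $J$ of $\{0,\ldots,b\}$.
Decompose the law of $X$ given $(P_h:h\in J)$, and choose a summand at random, in
proportion to its value at $X$. Let $\Gamma$ be the colour of the chosen tile (an
arbitrary fixed colour in the case of the remainder), and set
$\Theta=(P_1,\ldots,P_b,\Gamma)$. Our channel is the law of $\Theta$ given $X$
and $0\notin J$; outside the support of $\mu_0$, let it output a sample of the
law $\psi^*$ defined below.

Given $X,P_0,\ldots,P_b$, the events $h\in J$ are independent and $\Gamma$
carries at most $c$ bits. By symmetry, $\Gamma$ carries at most $c/(b+1)$ bits of
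information about the event $0\in J$. By Pinsker's inequality, the laws of
$(P_0,X,\Theta)$ given $0\notin J$ and given $0\in J$ are within $O(\eps)$ of
each other.

Now condition on $0\in J$ and on $P_0$. Split the law of $(X,\Theta)$ according
to $J$, to $(P_h:h\in J)$, and to the chosen summand. Apart from remainders, each
part projects onto a multiple of a tile of colour $\Gamma$, and each output is
charged by at most $2^b\lceil2r\ln c\rceil\le K$ parts. Except with probability
$\eps$, the tuple $(P_h:h\in J)$ has probability at least
$\eps\prod_{h\in J}\psi(P_h)$; in this case the atoms of the decomposed law are
at most $2^Mw^{-1}2^{(M+1)(b+1)}/\eps\le\eps/2$. So the remainders have average
mass $O(\eps)$, and the average of $\Delta$ is $O(\eps)$.

Finally, let $\psi^*$ be the product of $\psi^b$ and the uniform law on colours.
For every input, the law of the output is at most $2^{(M+1)b}r\psi^*$. Modify the
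channel so that, with probability $\eps$, it ignores its input and outputs a
sample of $\psi^*$. This changes $\Delta$ by at most $2\eps$ and ensures (i).
\hskip1em $\Box$
\end{pf}

We shall apply Lemma~\ref{hide} many times in succession. Set
\[
\begin{array}{c}
T=(c+1)/\eta,\quad \Lambda=2Td^2,\quad S=2cT,\quad I=2(S+1)\Lambda,\quad t=cSI,\\
\ell=St,\quad m=4\ell d,\quad L=2\ell mc,\quad M=(S+2)L,\quad D=cM.
\end{array}
\]
All these numbers are polynomial in $c$. From now on, assume that
\begin{equation}\label{size}
|V|\ge w^{\ell D+1}.
\end{equation}
Draw $X$ uniformly from $V$. For each {\em level\/} $j=1,\ldots,\ell D$, write
$Z_{j-1}=(\Theta_1,\ldots,\Theta_{j-1})$ and obtain $\Theta_j$, with label
$\Gamma_j$, by feeding $X$ into the channel that Lemma~\ref{hide} provides for
the law of $X$ given $Z_{j-1}$. By (i) and (\ref{size}), all these laws have
atoms at most $1/w$. Let $\mu$ be the law of $\xi=(X,Z_{\ell D})$. Group the
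levels into $\ell$ {\em rows\/} of $D$ consecutive levels, and group the rows
into $S$ {\em blocks\/} of $t$ consecutive rows.

\section{Strings of labels}

A {\em base\/} $\sB$ of {\em rank\/} $s$ consists of a value $z$ of
$Z_{(s-1)tD}$, a probability measure $\beta\le2^{sL}\mu(\cdot\,|\,z)$, and a set
of at most $sI$ {\em dead\/} rows, each with a prescribed level. Given $\sB$,
draw $\xi$ from $\beta$ and, independently, a level $j$ in each row: the
prescribed one if the row is dead and a uniformly random one otherwise. The
resulting string $\kappa$ of $\ell$ pairs $(j,\Gamma_j)$ is a {\em context\/}.
Let $n_{\sB}$ be its law and let $\lambda_{\sB,\kappa}$ be the law of $X$ given
$\kappa$.

Let $H$ be the indicator of the ordered pairs of distinct points of one colour,
to be chosen shortly. For probability measures $\lambda,\lambda'$ on $V$, let
$\Psi(\lambda,\lambda')$ be the maximum of
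\[
\sum_{x,y}a(x)H(x,y)a'(y)\lambda(x)\lambda'(y)
\]
over $a,a'\ge0$ with $\lambda(a^\alpha)\le1$ and $\lambda'(a'^\alpha)\le1$. Set
$\Phi=\Psi^{1/\eta}$. Then $\Phi\le1$ and, by H\"older duality,
\begin{equation}\label{dual}
\Phi(\lambda,\lambda')=\max_{a'}\;\sum_x\lambda(x)
\Bigl(\sum_yH(x,y)a'(y)\lambda'(y)\Bigr)^{1/\eta}.
\end{equation}
So $\Phi$ is convex in $\lambda$, and $\lambda\le K'\bar\lambda$ implies
$\Phi(\lambda,\lambda')\le K'\Phi(\bar\lambda,\lambda')$. By symmetry, the same
is true of the second argument.

A {\em state\/} of rank $s$ is a finitely supported random triple
$(\sB,\sB',\kappa)$, with $\sB,\sB'$ bases of rank $s$, that has two properties:
\begin{itemize}
\item there is a probability distribution $R$ on bases such that
\[
\Pr[\sB,\kappa]=R(\sB)\,v(\sB,\kappa)\,n_{\sB}(\kappa)
\quad\mbox{with }v\le2^{2s\Lambda},
\]
and the same holds for $(\sB',\kappa)$;
\item $\Phi(\lambda_{\sB,\kappa},\lambda_{\sB',\kappa})$ is always at least
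$\phi_s=(1+\eps)^{s-1}2^{-T}$.
\end{itemize}
To get a state of rank $1$, let both bases be $\mu$ with no dead rows. For every
$\kappa$, the atoms of $\lambda_{\sB,\kappa}$ are at most $1/2$, and so some
colour has density at least $1/2r$. One colour does this with probability at
least $1/r$; let it define $H$ and condition on this event. Since
$\phi_{S+1}>1$, there is no state of rank $S+1$. {\em Fix a state of the largest
rank $s\le S$.}

Write $\lambda=\lambda_{\sB,\kappa}$, $\lambda'=\lambda_{\sB',\kappa}$, and
$\Psi=\Psi(\lambda,\lambda')$; note that $\Psi\ge1/2r$. For each triple, fix
$a,a'$ that attain $\Psi$ and vanish outside the supports of $\lambda,\lambda'$.
Set $u=a^\alpha$ and $u'=a'^\alpha$. Equality in H\"older's inequality means that
\begin{equation}\label{opt}
\sum_yH(x,y)a'(y)\lambda'(y)=\Psi\,u(x)^\eta
\quad\mbox{whenever }\lambda(x)>0.
\end{equation}
From this and (\ref{dual}) we get, for every probability measure $\pi$ on $V$,
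\begin{equation}\label{gain}
\lambda(u)=1,\qquad u\le2^T,\qquad \Phi(\pi,\lambda')\ge\phi_s\,\pi(u).
\end{equation}
The same holds with the two sides interchanged.

Next, we hide $\kappa$ among exponentially many other contexts; this plays the
role of the ghost sample of Vapnik and Chervonenkis \cite{VC}. Draw
$(\sB,\sB',\kappa)$ and, independently, a uniformly random row $\iota$ of block
$s$. Let $\gamma$ be the label of $\kappa$ in row $\iota$. Draw $\xi$ from $\beta$
conditioned on $\kappa$. In each row, draw $m-1$ more levels by the rule of
$\sB$, record their labels, and shuffle the $m$ entries. We get an $\ell\times m$
array $\sA$. Every string $\sigma$ in $\{1,\ldots,m\}^\ell$ selects a context
$\sA[\sigma]$ from it; let $\sigma$ denote the position of $\kappa$. Then
\begin{equation}\label{joint}
\Pr[\sB,\sA,\sigma,\xi]=R(\sB)\,v(\sB,\sA[\sigma])\,m^{-\ell}\,n_{\sB}(\sA,\xi),
\end{equation}
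where $n_{\sB}(\sA,\xi)$ is the law obtained by drawing $\xi$ from $\beta$ and
all $\ell m$ levels independently. Write
\[
\sG=(\sB,\sA,\iota,\sigma_\iota),\qquad\omega=(\sigma,\sB'),\qquad Z=Z_{stD}.
\]
Given $\sG$, the variables $\xi$ and $\omega$ are independent, $\xi$ has law
$\beta$ conditioned on the labels in $\sA$, and $u=u_\omega$ is determined by
$\omega$. Let $\pi_Z$ be the law of $X$ given $(\sG,Z)$. Do the same with $\sB'$,
independently given $(\sB,\sB',\kappa,\iota)$, and mark the results with primes.

\begin{lem}\label{tiles}
There is a random variable $W$, drawn from $(\sG,\xi)$ and fresh randomness, such
that with probability $1-o(1)$ the law $\pi_W$ of $X$ given $(\sG,W)$ is a
$\gamma$-tile and satisfies
\begin{equation}\label{dom}
\pi_W\le K^2\,\Ex[\pi_Z\,|\,\sG,W].
\end{equation}
\end{lem}

\begin{pf}
For each row, list its $m$ levels with the level of $\kappa$ first. By
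(\ref{joint}), the relative entropy of these lists given $(\sB,\xi)$, with
respect to independent sampling, is at most $I$ on average. Apply the chain rule
from the last row to the first. Since $t=cSI$ and at most $SI$ rows are dead,
Pinsker's inequality shows that the joint law of $\sB$, $\iota$, $\xi$, and the
lists of rows $\iota,\ldots,\ell$ changes by $o(1)$ when the list of row $\iota$
is redrawn uniformly and independently. Let us work with this modified law.

Let $j$ be the first level in the list of row $\iota$. Let $\sF$ consist of
$\sB$, $\iota$, and the other entries of rows $\iota,\ldots,\ell$ with their
labels. Then $j$ is uniform in its row and independent of $(\sF,\xi)$. The labels
in $\sF$ take at most $r^{\ell m}$ values, and so, except with probability
$\eps$, the law $\rho$ of $\xi$ given $\sF$ satisfies
\[
\rho\le2^{I+SL}r^{\ell m}\eps^{-1}\mu(\cdot\,|\,z)
\le2^{(S+1)L}\mu(\cdot\,|\,z).
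\]
Consider such a $\rho$. By the chain rule over the $D$ levels of the row, the
average relative entropy between the $\rho$-law and the $\mu$-law of $\Theta_j$
given $(X,Z_{j-1})$ is at most $(S+1)L/D\le\eps$. In addition, except with
probability $\eps$, the $\rho$-law of $X$ given $Z_{j-1}$ is at most $2^M$ times
its $\mu$-law. By Pinsker's inequality and Lemma~\ref{hide},
\begin{quote}
the law of $(X,\Theta_j)$ given $(\sF,j,Z_{j-1},\Gamma_j)$ has mean
$\Gamma_j$-defect $o(1)$.
\end{quote}
This mean is a $1$-Lipschitz function of the joint law, and so it remains $o(1)$
when we return to the original law. There $\Gamma_j=\gamma$. Furthermore, the
labels in the rows before $\iota$ are determined by their levels and $Z_{j-1}$,
and so the conditional law in question is also the law $\pi$ of $(X,\Theta_j)$
given $(\sG,Z_{j-1})$.

Choose a $\gamma$-tiled measure $\pi^*=\sum_g\pi^*_g$ whose distance from $\pi$
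exceeds the defect by at most $\eps$. Select piece $g$ with probability
$\pi^*_g/\max(\pi,\pi^*)$, evaluated at $(X,\Theta_j)$, and select nothing with
the remaining probability. Cancel the selection if the probability of $g$ given
$(\sG,Z)$ is less than $K^{-2}$. At most $K$ pieces are possible given
$(\sG,Z)$, and so this happens with probability at most $1/K$. Let $W$ consist of
$Z_{j-1}$ and the selection. Whenever a piece is selected, the law of $X$ given
$(\sG,Z,W)$ is at most $K^2\pi_Z$, which implies (\ref{dom}).

The part of $\pi$ on which $g$ is selected is at most $\pi^*_g$, and the pieces
lose a total mass whose mean is $o(1)$. So, with probability $1-o(1)$, we select
a piece that loses only a fraction $o(1)$ of its mass. Then $\pi_W$ is within
$o(1)$ of a $\gamma$-tile $\lambda^*$ with constant $K$. The points where
$\pi_W<\lambda^*/2$ have $\lambda^*$-measure $o(1)$; deleting the pairs that meet
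them shows that $\pi_W$ is a $\gamma$-tile with constant $4K$.
\hskip1em $\Box$
\end{pf}

Given $\sG$, let $\omega_1,\ldots,\omega_d$ be copies of $\omega$, independent of
each other and of everything else. Set $Q_l=u_{\omega_1}\cdots u_{\omega_l}$ and
$\pi_Z^l=Q_l\pi_Z/\pi_Z(Q_l)$. The next lemma is where the strings do their work.

\begin{lem}\label{stuck}
Whenever $0\le l<d$, the event
\begin{equation}\label{event}
\pi_Z(Q_l)\ge2^{-Td}\quad\mbox{and}\quad\Phi(\pi^l_Z,\pi'_{Z'})\ge\phi_{s+1}
\end{equation}
has probability less than $2^{-\Lambda}$.
\end{lem}

\begin{pf}
Assuming the contrary, we construct a state of rank $s+1$. Write
$\omega_h=(\sigma^h,\sB'_h)$. Let $E$ consist of $\iota$ and all the rows in
which $\sigma$ agrees with at least one of $\sigma^1,\ldots,\sigma^l$. In each
row outside $E$, erase the entry selected by $\sigma$; call the result $\sA^-$.
The contexts $\sA[\sigma^h]$ survive, and so $Q_l$ is determined by
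\[
\sY=(\sB,\iota,\sigma,E,\sA^-,Z,\omega_1,\ldots,\omega_l).
\]
Let $\beta^-$ be $\beta$ conditioned on $Z$ and on the labels in $\sA^-$, and let
$\tilde\beta=Q_l\beta^-/\beta^-(Q_l)$. Add the rows of $E$ to the dead rows,
prescribing the levels that they have in $\kappa$. Let $n^-$ and $\tilde n$ be
the resulting laws of contexts under $\beta^-$ and $\tilde\beta$. All these
objects are determined by $\sY$. Under $\tilde\beta$, the law of $X$ given
$\kappa$ is $\pi^l_Z$; if (\ref{event}) holds, then
\begin{equation}\label{ntilde}
\tilde n(\kappa)=n^-(\kappa)\,\pi_Z(Q_l)/\beta^-(Q_l)\ge2^{-2Td}n^-(\kappa).
\end{equation}

By (\ref{joint}), the probability of $\omega_h$ given $\sG$ is
$v(\sB,\sA[\sigma^h])\Pr[\sB'_h\,|\,\sB,\sA[\sigma^h]]$, normalized over all
strings that agree with $\sigma$ in row $\iota$. Normalizing over only those of
these strings that avoid the erased entries gives a value $P^-(\omega_h)$ that is
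at least as large and is determined by $\sY$. Hence
\[
\Pr[\sY,\kappa]\le2^{2s\Lambda}R^*(\sY)\,n^-(\kappa),\quad
R^*(\sY)=\frac{R(\sB)}{t\,m^{\ell}}\;n_{\sB}(\sA^-,Z)\prod_{h\le l}P^-(\omega_h).
\]
For fixed $\iota$ and $E$, the factors in $R^*$ do not depend on the symbols of
$\sigma$ in the rows of $E-\{\iota\}$, and each of these symbols must agree with
one of $l$ given symbols. So the outcomes with $|E|=e+1$ have $R^*$-mass at most
$\binom{\ell}{e}(d/m)^e\le4^{-e}$. In particular, $R^*$ has mass at most $2$, and
\[
\Pr[\,|E|>I\,]\le2^{2s\Lambda+1}4^{-I}\le2^{-\Lambda-3}.
\]

Again by (\ref{joint}), except with probability
$2^{2s\Lambda-I}\le2^{-\Lambda-3}$, the value of $Z$ and the labels in $\sA$ have
joint $\beta$-probability at least $2^{-I}r^{-\ell m}\mu(Z\,|\,z)$. If this and
(\ref{event}) hold, then
\[
\tilde\beta\le2^{sL+2Td+I}r^{\ell m}\mu(\cdot\,|\,Z)
\le2^{(s+1)L}\mu(\cdot\,|\,Z).
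\]
Thus, outside the two exceptional events, (\ref{event}) makes $\tilde\beta$ a
base of rank $s+1$.

Carry out the same construction on the primed side, with $l=0$. Condition on
(\ref{event}) and on avoiding all four exceptional events; this has probability
at least $2^{-\Lambda-1}$. By (\ref{ntilde}), each new base and $\kappa$ satisfy
the first requirement on a state with
$v\le2^{2s\Lambda+1+2Td+\Lambda+1}\le2^{2(s+1)\Lambda}$; here $R$ is the image of
$R^*$, normalized. The second requirement is in (\ref{event}). This contradicts
the maximality of $s$. \hskip1em $\Box$
\end{pf}

\begin{thm}\label{squares}
$\log\sq(r)\le(\log r)^{O(1)}$ as $r\to\infty$.
\end{thm}

\begin{pf}
Since $\sq$ is nondecreasing, it suffices to find a square under assumption
(\ref{size}) for large $c$.

We first show that $u$ turns most tiles into tiles. Suppose that
$\pi_Z(Q_l)\ge2^{-Td}$ and $\pi^l_Z(u)>1+3\eps$. By (\ref{gain}),
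$\Phi(\pi^l_Z,\lambda')\ge(1+3\eps)\phi_s$. Averaging $\pi'_{Z'}$ over the primed
side gives $\lambda'$. Since $\Phi$ is convex and at most $1$, event
(\ref{event}) then has conditional probability at least $\eps\phi_s$. By
Lemma~\ref{stuck}, our supposition has probability at most $c\,2^{T-\Lambda}$;
the same is true with $u_{\omega_{l+1}}$ in place of $u$. Now
\[
\pi_Z(Q_d)=\prod_{l<d}\pi^l_Z(u_{\omega_{l+1}}).
\]
If this product exceeds $(1+3\eps)^d$, then some factor exceeds $1+3\eps$, and
$\pi_Z(Q_l)\ge2^{-Td}$ for all $l$. Hence
\begin{equation}\label{moment}
\Ex\,\pi_Z(Q_d)^d\le(1+3\eps)^{d^2}+d\,c\,2^{T-\Lambda}2^{Td^2}
\le2(1+3\eps)^{d^2}.
\end{equation}
For a measure $\pi$ on $V$, let $\|u\|_\pi$ be the grid norm $\|\cdot\|_d$ of
$(x,\omega)\mapsto u_\omega(x)$ with respect to $\pi$ and the law of $\omega$
given $\sG$. Its $d^2$-th power is the mean of $\pi(Q_d)^d$ over
$\omega_1,\ldots,\omega_d$. When (\ref{dom}) holds, Jensen's inequality gives
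\[
\|u\|_{\pi_W}^{d^2}\le K^{2d}\,\Ex\bigl[\|u\|^{d^2}_{\pi_Z}\,\big|\,\sG,W\bigr].
\]
So (\ref{moment}) shows that $\|u\|_{\pi_W}\le1+o(1)$ with probability $1-o(1)$.
Next, let $\bar u(x)=\Ex[u(x)\,|\,\sG]$. The variable $\pi_W(\bar u)$ has mean
$\Ex u(X)=1$ and second moment at most
$\Ex\bar u(X)^2\le\Ex\|u\|_{\pi_Z}^2\le1+o(1)$, and so it is $1+o(1)$ with
probability $1-o(1)$.

By Lemma~\ref{tiles} and Lemma~\ref{glue}(i), the following hold with probability
$1-o(1)$: inequality (\ref{dom}) is valid, $\pi_W(u)=1+o(1)$, and
$\rho=u\pi_W/\pi_W(u)$ is a $\gamma$-tile. Call such outcomes {\em good\/}. Since
$\Ex\pi_W(u)=1$, the other outcomes contribute only $o(1)$ to this mean. By
symmetry, all of this holds on the primed side too, with the same $\gamma$.

It remains to choose a pair of tiles. Let $H^*(x,y)=H(x,y)$ if $u(x)\ge\eps$ and
$u'(y)\ge\eps$, and let $H^*(x,y)=0$ otherwise. Set
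\[
\Sigma=\Psi^{-1}\sum_{x,y}a(x)H^*(x,y)a'(y)\,\pi_W(x)\,\pi'_{W'}(y).
\]
Given $(\sB,\sB',\kappa,\iota)$, the two sides are independent, and the measures
$\pi_W,\pi'_{W'}$ average to $\lambda,\lambda'$. By (\ref{opt}), averaging over
the primed side with $H$ in place of $H^*$ turns the term of $x$ into
$u(x)\pi_W(x)$. So passing from $H$ to $H^*$ costs at most $2\eps$, and the
outcomes that are good on both sides contribute $1-o(1)$ to $\Ex\Sigma$. On these
outcomes, $\Sigma\le4r$.

Lemma~\ref{stuck} with $l=0$ gives $\Ex\Phi(\pi_Z,\pi'_{Z'})\le2\phi_s$. By
(\ref{dom}) and convexity, the probability that both sides are good and
$\Phi(\pi_W,\pi'_{W'})>(1+\eps)^{1/\eta}\phi_s$ is at most
$2K^4(1+\eps)^{-1/\eta}=o(1/r)$. So some outcome is good on both sides and has
\[
\Sigma\ge1-o(1),\qquad\Psi(\pi_W,\pi'_{W'})\le(1+\eps)\Psi.
\]
Fix this outcome and consider $h(x,y)=\Psi^{-1}H^*(x,y)u(x)^{-\eta}u'(y)^{-\eta}$
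on $\rho\times\rho'$. We have $h\le4r$ and $\Ex h\ge1-o(1)$. For $b,b'\ge0$,
applying the definition of $\Psi(\pi_W,\pi'_{W'})$ to $ab$ and $a'b'$ gives
\[
\Ex\,b(x)h(x,y)b'(y)\le(1+o(1))\,\rho(b^\alpha)^{1/\alpha}\rho'(b'^\alpha)^{1/\alpha}.
\]
Lemma~\ref{sift} gives $\|h\|_d\le1+o(1)$, and Lemma~\ref{glue}(ii) gives a
square. \hskip1em $\Box$
\end{pf}

\section{Squares in hypergraphs}

From here on, $r\ge2$ is arbitrary and the notation of Sections 2--4 is released.

Consider a colouring of the sets of at most $k$ points. A sequence
$x_1,\ldots,x_a$ is {\em end-homogeneous\/} if, for every $l\ge0$ and every set
$e$ of fewer than $k$ of the points $x_1,\ldots,x_l$, the colour of
$e\cup\{x_h\}$ is the same for all $h>l$. In such a sequence, the $j$-point sets
receive at most $\binom{a-1}{j-1}$ colours. The following fact is due to
Erd\H{o}s and Rado \cite{ER}.

\begin{lem}\label{er}
If $r$ colours are used and there are at least $N(2r)^{(a+1)^k}$ points, then
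there are $x_1,\ldots,x_a$ and a set $Y$ of $N$ other points such that
$x_1,\ldots,x_a,y$ is end-homogeneous for all $y$ in $Y$, and such that, for every
set $e$ of fewer than $k$ of the $x_h$, the colour of $e\cup\{y\}$ is the same for
all $y$ in $Y$.
\end{lem}

\begin{pf}
Classify the remaining points $y$ by the colours of the sets $e\cup\{y\}$, where
$e$ consists of points already chosen. Keep the largest class and choose the next
point from it. Each of the $a+1$ rounds divides the number of points by at most
$2r^{(a+1)^{k-1}}$. \hskip1em $\Box$
\end{pf}

In the next proof we colour pairs by their behaviour over a small reserved set,
much as Shelah does in his cube lemma \cite{Sh}.

\begin{lem}\label{count}
For each $k\ge4$ there is a constant $C_k$ with the following property. For all
$a\ge k$ and $u\ge1$ there is a $C$ such that every $r$-colouring of the
$k$-point subsets of a set of at least $2^{r^C}$ points has $a+4u$ points that
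span at most
\begin{equation}\label{many}
\binom{a-1}{k-2}+3u\binom{a-1}{k-3}+C_ku^2(a+u)^{k-4}
\end{equation}
colours. When $u=1$, this bound can be replaced by
\begin{equation}\label{one}
\binom{a-1}{k-2}+2\binom{a-1}{k-3}+4\binom{a-1}{k-4}
+\max\left\{1,\binom{a-1}{k-5}\right\}.
\end{equation}
\end{lem}

\begin{pf}
Let $N_1$ be a sufficiently large power of $r$, with the exponent depending on
$k,a,u$. Giving all smaller sets one colour, use Lemma~\ref{er} to find an
end-homogeneous sequence $X$ of $N_1$ points and its accompanying set $Y_0$. The
{\em link\/} of a $j$-point subset $e$ of $Y_0$ is the colouring that gives each
$(k-j)$-point subset $e'$ of $X$ the colour of $e\cup e'$. All points of $Y_0$
have the same link. The pairs in $Y_0$ have at most $R=r^{N_1^k}$ links; regard
these as colours. By Theorem~\ref{squares}, $N_0=\sq(R)$ is at most
$2^{r^{O(1)}}$.

For $l=1,\ldots,N_1$, we choose a square $B_l$ in $Y_{l-1}$ and a subset $Y_l$ of
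$Y_{l-1}-B_l$ such that
\begin{itemize}
\item all pairs with one point in $B_l$ and the other in $Y_l$ have the same link;
\item for each $(k-1)$-point subset $e$ of $X\cup B_1\cup\ldots\cup B_l$, the
colour of $e\cup\{y\}$ is the same for all $y$ in $Y_l$.
\end{itemize}
To do this, set aside $RN_0$ points of $Y_{l-1}$. Every other point $y$ is joined
to $N_0$ of them by pairs with a common link, and so it is joined in this way to
all four points of some square. Classify the points $y$ by this square, this
link, and the colours of the sets $e\cup\{y\}$; keep the largest class. Each step
divides the number of points by at most
$2R(RN_0)^4r^{(5N_1)^{k-1}}\le2^{r^{O(1)}}$. So, if $C$ is large enough, then all
$N_1$ steps can be made and a point $y^*$ is left.

For each set $P$ of at most $k-1$ indices, list in a fixed order the colours of
all $k$-point subsets of $\{y^*\}\cup\bigcup_{l\in P}B_l$. There are $r^{O(1)}$
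possible lists, and so Lemma~\ref{er} yields $u$ indices that are end-homogeneous
with respect to these lists. Let $B$ be the union of the corresponding squares.
The subsets of $B$ have boundedly many links, and so Lemma~\ref{er} yields a
subset $A$ of $X$, of size $a$, that can be ordered so as to be end-homogeneous
for all of these links at once. If $1\le j<k$, then the link of each $j$-point
subset of $B$ shows at most $\binom{a-1}{k-j-1}$ colours on $A$. Let us count the
colours of the $k$-point subsets of $A\cup B$ that have $j$ points in $B$; the
implied constants depend only on $k$.

If $j=1$, then there is one link, and so there are at most $\binom{a-1}{k-2}$
colours. The sets with $j=0$ add no new colours, since their last point in the
order of $X$ can be replaced by a point of $B$.

If $j=2$, then there are at most $3u-1$ links: two inside each square, and one
between each square and all the later ones.

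If $3\le j<k$, then there are $O(u^{j-1})$ links. Indeed, only $O(u^{j-1})$
subsets of $B$ with $j$ points meet fewer than $j$ squares, and the link of a
subset that meets $j$ squares is determined by its first $j-1$ points.

If $j=k$, then the set either meets fewer than $k$ squares or keeps its colour
when its last point is replaced by $y^*$. So its colour occurs in one of the
lists. Our $u$ indices give $O(u^{k-2})$ different lists, each of length $O(1)$.

These bounds add up to (\ref{many}). When $u=1$, the numbers of links for
$j=1,2,3,4$ are at most $1,2,4,1$, which gives (\ref{one}). \hskip1em $\Box$
\end{pf}

Lemma~\ref{er} also lets us raise $k$, $p$, and $i$ together, as in \cite{CFLS2}.
Suppose that every $r$-colouring of the $(k-1)$-point subsets of $N$ points has
$p-1$ points that span fewer than $q$ colours. Given an $r$-colouring of the
$k$-point subsets of $(2r)^{(N+1)^k}$ points, take an end-homogeneous sequence
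$x_1,\ldots,x_N,y$ and give each $(k-1)$-point subset $e$ of the first $N$ terms
the colour of $e\cup\{y\}$. The resulting $p-1$ points, together with $y$, span
fewer than $q$ colours. Consequently,
\begin{equation}\label{lift}
\begin{array}{l}
\mbox{if $i\ge3$ and $f_{k-1}(n,p-1,q)\ge(\log_{(i-2)}n)^{\Omega(1)}$,}\\
\mbox{then $f_k(n,p,q)\ge(\log_{(i-1)}n)^{\Omega(1)}$.}
\end{array}
\end{equation}
Note that $\binom{p-i}{k-i}$ does not change when $k$, $p$, and $i$ all decrease
by one.

\begin{thm}\label{main}
Whenever $2\le i\le k-2$ and $p\ge2k-i+2$, there are positive constants $n_0$ and
$\zeta$ such that
\[
n\ge n_0\;\Rightarrow\;
f_k\left(n,p,\tbinom{p-i}{k-i}\right)\ge\bigl(\log_{(i-1)}n\bigr)^{\zeta}.
\]
\end{thm}

\begin{pf}
By (\ref{lift}), we may assume that $i=2$; then $k\ge4$ and $p\ge2k$. Apply
Lemma~\ref{count} with $u=1$ and $a=p-4$. Since
\[
\binom{p-2}{k-2}=\binom{a-1}{k-2}+3\binom{a-1}{k-3}+3\binom{a-1}{k-4}
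+\binom{a-1}{k-5},
\]
this number exceeds (\ref{one}) by $a-3$ when $k=4$ and by
$\binom{a-1}{k-3}-\binom{a-1}{k-4}$ when $k\ge5$. As $a-1\ge2k-5$, the excess is
positive in both cases. So $r$ colours do not suffice as soon as
$n\ge2^{r^C}$. \hskip1em $\Box$
\end{pf}

The thresholds of Question~\ref{open} are not even asymptotically correct:

\begin{thm}\label{factor}
Whenever $2\le i\le k-2$, there is a positive $\delta$, depending only on $k-i$,
such that for every sufficiently large $p$ there are positive constants $n_0$ and
$\zeta$ with
\[
n\ge n_0\;\Rightarrow\;
f_k\left(n,p,\left\lceil(1-\delta)\tbinom{p-i}{k-i}\right\rceil\right)
\ge\bigl(\log_{(i-1)}n\bigr)^{\zeta}.
\]
\end{thm}

\begin{pf}
Again, we may assume that $i=2$. Apply Lemma~\ref{count} with
$u=\lfloor\theta p\rfloor$ and $a=p-4u$, where $0<\theta<1/10$. By Vandermonde's
identity,
\[
\binom{p-2}{k-2}\ge\binom{a-1}{k-2}+(4u-1)\binom{a-1}{k-3}.
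\]
So, for large $p$, this number exceeds (\ref{many}) by at least
\[
(u-1)\binom{a-1}{k-3}-C_ku^2p^{k-4}\;\ge\;
\left(\frac{\theta}{2^{k-2}(k-3)!}-C_k\theta^2\right)p^{k-2}.
\]
If $\theta$ is small enough in terms of $k$, then this is at least a fixed
positive fraction of $\binom{p-2}{k-2}$; let $\delta$ be half of this fraction.
\hskip1em $\Box$
\end{pf}

Our argument does not locate the true thresholds. It also says nothing about the
values $i=1$ and $i=k-1$ in Question~\ref{open}, and so nothing about $k=3$.

\end{document}
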